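\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{u_\mathrm{p}}
\newcommand{\uc}{u_\mathrm{c}}
\newcommand{\tuc}{\tilde u_\mathrm{c}}
\newcommand{\kz}{k_\mathrm{zz}}
\newcommand{\Li}{L_\mathrm{i}}
\newcommand{\Lr}{L_\mathrm{r}}

\title{Oblique stripes and pinned wrinkles\\ in the quenched Swift-Hohenberg equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a moving parameter step in the planar Swift-Hohenberg equation can create oblique stripes, near onset and for lateral wavenumbers slightly below the zigzag boundary. Avery, Goh, Goodloe, Milewski, and Scheel obtained such stripes in a Cahn-Hilliard model, with informally derived boundary conditions and for speeds close to zero. We justify the Dirichlet conditions of that model and analyze it at all speeds. In the Swift-Hohenberg equation itself, this yields a connected family of fronts that starts at zero speed, reaches a maximal speed between explicit bounds, and turns back. We also find fronts that carry arbitrarily many wrinkles, so that the number of selected angles is unbounded for slow growth. The results require no spectral assumptions and no computer assistance.
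\end{abstract}

\section{Introduction}

Stripes that emerge from noise are usually full of defects. Stripes that are laid down at the edge of a growing region can be perfectly regular, and their orientation then depends on the rate of growth; see \cite{review} for a survey of experiments and theory. A standard model for this selection is the Swift-Hohenberg equation with a moving parameter step,
\[
u_t=-(1+\Delta)^2u+\rho(x-c_xt)u-u^3,\qquad \rho(x)=-\mu\sign x,\qquad 0<\mu\ll1 .
\]
Ahead of the step, $u=0$ is stable. Behind it, there are stripes $\up(k_xx+k_yy;k)$, where $\up(\cdot;k)$ is $2\pi$-periodic and $k^2=k_x^2+k_y^2\sim1$.

\paragraph{Stripe-forming fronts}
We use $x-c_xt$ and $k_yy+k_xc_xt$ as new coordinates $x$ and $y$. A \emph{front} is then a solution $u\in H^4_\mathrm{loc}(\R\times\R/2\pi\mathbb Z)$ of
\begin{equation}\label{e:sh}
\mathcal F(u):=-M^2u+\rho(x)u-u^3+c_x(u_x-k_xu_y)=0,\qquad M=\partial_x^2+k_y^2\partial_y^2+1,
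\end{equation}
with $u\to0$ as $x\to+\infty$ and $u-\up(k_xx+y;k)\to0$ as $x\to-\infty$. The stripes are perpendicular to the step if $k_x=0$, parallel to it if $k_y=0$, and oblique otherwise. One prescribes $(k_y,c_x)$ and asks which values of $k_x$ occur.

\paragraph{The half-line model}
Avery, Goh, Goodloe, Milewski, and Scheel \cite{source} studied this question for $k_y$ slightly below the zigzag wavenumber $\kz$. They argued informally that the scaled local slope $\psi$ of the stripes solves
\begin{equation}\label{e:ch}
\psi''=\psi^3-\psi+m,\qquad m'=c(\psi-\eta),
\end{equation}
on $X<0$, with Dirichlet conditions at the step,
\begin{equation}\label{e:bc}
\psi(0)=m(0)=0,\qquad (\psi,\psi',m)\to(\eta,0,\eta-\eta^3)\ \text{ as }X\to-\infty .
\end{equation}
Here $c$ and $\eta$ are scaled versions of $c_x$ and $k_x$. Their main theorem \cite[\S3.2]{source} gives a branch of solutions for sufficiently small $c$, with
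\begin{equation}\label{e:local}
\eta=1-\frac{\log2}{\sqrt2}\,c+\rmO(c^2),
\end{equation}
and a similar branch for clamped conditions. They found numerically that \eqref{e:local} turns around at $c\approx0.322$, and that \eqref{e:sh} has a matching family of fronts, which they called the kink-dragging bubble.

\paragraph{Related results in the literature}
Existence proofs for \eqref{e:sh} concern the opposite orientation. Scheel and Weinburd \cite{sw} constructed parallel stripes at zero speed. Goh and Scheel \cite{gs} constructed parallel and almost parallel stripes at positive speeds. Chen et al.\ \cite{chen} proved existence for all oblique angles and all speeds in a second-order phase-diffusion model, which has no zigzag instability. In that work, and in the recent study \cite{daniels} of parallel stripes, the boundary condition for the phase is postulated. The review \cite[\S2.3.3]{review} describes the bubble through the model \eqref{e:ch} and numerical continuation. We are not aware of an existence proof for almost perpendicular stripes in \eqref{e:sh}, even at zero speed, or of a result for \eqref{e:ch}--\eqref{e:bc} away from $c=0$.

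\paragraph{Analytical contributions}
We remove both the restriction to small $c$ and the restriction to the model.
\begin{itemize}
\item Theorem \ref{t:ch} treats \eqref{e:ch}--\eqref{e:bc} at all speeds. At least two values $\eta>0$ occur for every $0<c\le1/4$, and none for $c\ge1/2$. The branch \eqref{e:local} continues to a curve that turns back between these speeds. The number of solutions grows at least like $1/c$ as $c\to0$, because arbitrarily many wrinkles can stay attached to the step.
\item Theorem \ref{t:sh}, our main result, establishes the branch, its turning, and the multiplicity in the Swift-Hohenberg equation \eqref{e:sh}, for all small $\mu$ and all sufficiently small $\kz-k_y>0$. The maximal speed on the branch is of order $(\kz-k_y)^{3/2}$.
\end{itemize}
The step produces Dirichlet conditions, so we do not discuss clamped ones.

The idea that conservation of momentum forces \eqref{e:bc}, provided that certain intersections are transverse, is from \cite[\S2.4]{source}. Our main technical step is a proof of the required nondegeneracy. The reduction in the wake follows Haragus and Scheel \cite{hs}. The momentum and the splitting into far field and core are used as in \cite{ls,source}, and we precondition a singular limit as in \cite{gs}.

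\paragraph{Outline}
We reduce the dynamics in the wake in \S\ref{s:2} and analyze the half-line problem in \S\ref{s:3}. In \S\ref{s:4} we state the main result and prove it, up to the nondegeneracy of a perpendicular front, which we establish in \S\ref{s:5}. We close with open questions in \S\ref{s:6}.

\section{The zigzag boundary and spatial dynamics in the wake}\label{s:2}

We introduce stripes and momentum in \S\ref{s:2.1}, linearize in \S\ref{s:2.2}, and derive \eqref{e:ch} with error terms in \S\ref{s:2.3}. Throughout the paper, $\mu$ is small and solutions satisfy $u(x,y+\pi)=-u(x,y)$, so that only odd harmonics occur. We write $\langle\cdot\rangle$ for the average in $y$.

\subsection{Stripes and momentum}\label{s:2.1}
Substitute $1-k^2=\sqrt\mu\,\kappa$ and $\up=\sqrt{4\mu/3}\,(A\cos y+\mu V)$ into $(1+k^2\partial_y^2)^2u=\mu u-u^3$, with $V$ even and without first harmonic. The implicit function theorem gives $A=\sqrt{1-\kappa^2}+\rmO(\mu)$ and $V$ as smooth functions of $(\kappa,\sqrt\mu)$ near zero. Hence
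\[
D(k):=\langle k^2(\up'')^2-(\up')^2\rangle=\tfrac23\mu A^2(k^2-1)+\mu^3\tilde D(\kappa,\sqrt\mu),
\]
with $\tilde D$ smooth. The zigzag wavenumber is the simple zero $\kz=1+\rmO(\mu^2)$ of $D$. From now on, $\up$ without further argument is the stripe at $\kz$, and
\[
T=1+\kz^2\partial_y^2,\qquad n_0=\langle(\up')^2\rangle,\qquad D'=D'(\kz)=n_0(2+\rmO(\mu)).
\]
Define the momentum and its source term,
\[
\mathcal S[u]=\langle u_y(Mu)_x-u_{xy}Mu\rangle,\qquad j[u]=\langle u_y(u_x-k_xu_y)\rangle .
\]
Integration by parts in $y$ shows that, for every $u\in H^4_\mathrm{loc}$,
\begin{equation}\label{e:mom}
\langle u_y\mathcal F(u)\rangle=-\partial_x\mathcal S[u]+c_x\,j[u].
\end{equation}
On rotated stripes,
\begin{equation}\label{e:rot}
\mathcal S[\up(qx+y;k)]=-2qD(k),\qquad k^2=q^2+k_y^2 .
\end{equation}

\subsection{The linearization at the critical stripe}\label{s:2.2}
Let $\mathcal A(\nu)=(\nu^2+T)^2-\mu+3\up^2$, acting on functions of $y$.

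\begin{lemma}\label{l:lin}
For real $\sigma\ne0$, $\mathcal A(\rmi\sigma)$ is invertible. The solutions of $\mathcal A(\partial_x)f=0$ that are polynomial in $x$ are $f=\phi(x)\up'+\phi''(x)v_2$, where $\phi$ has degree at most three and $v_2$ is a fixed function without first harmonic. On these solutions, the linearization of $\mathcal S$ at $\up$ equals $\beta\phi'''$, with $\beta=n_0(1+\rmO(\mu^2))$.
\end{lemma}

\begin{proof}
The operator $(T-\sigma^2)^2$ is nonnegative on the first harmonic and at least $49$ on the others. The potential $3\up^2-\mu$ is $\rmO(\mu)$, and its Rayleigh quotient on $\cos y$ is $2\mu+\rmO(\mu^2)$. Thus $\mathcal A(\rmi\sigma)\ge\mu$ on even functions.

Write an odd function as $f=\alpha\up'+f_\perp$, with $f_\perp$ free of first harmonics. We have $\mathcal A(0)\up'=0$, $\langle\up'T\up'\rangle=-D(\kz)=0$, $\|T\up'\|\le C\mu\|\up'\|$, and $\langle f_\perp Tf_\perp\rangle\le0$. Since $\mathcal A(\rmi\sigma)=\mathcal A(0)-2\sigma^2T+\sigma^4$,
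\[
\langle f\mathcal A(\rmi\sigma)f\rangle\ge48\|f_\perp\|^2-C\mu\sigma^2\|f\|\|f_\perp\|+\sigma^4\|f\|^2\ge\|f_\perp\|^2+\tfrac12\sigma^4\|f\|^2 .
\]
This proves the first claim and shows that $\up'$ spans the kernel of $\mathcal A(0)$.

Let $v_2=\rmO(\mu^{3/2})$ be the solution of $\mathcal A(0)v_2=-2T\up'$ without first harmonic. For $\phi$ of degree at most four,
\[
\mathcal A(\partial_x)(\phi\up'+\phi''v_2)=\phi''''\,(\up'+2Tv_2).
\]
Since $\beta:=\langle\up'(\up'+2Tv_2)\rangle=n_0(1+\rmO(\mu^2))$ is nonzero, the Jordan chain has length exactly four. Finally, the linearization of $\mathcal S$ is $\langle\up'f_{xxx}+2f_xT\up'\rangle=\beta\phi'''$.
\end{proof}

\subsection{Center manifold and scaling}\label{s:2.3}
We use Mielke's reduction theorem \cite{mielke}; see also \cite[Chapter 2]{hi}. It concerns $V'=LV+R(V,\lambda)$ in Hilbert spaces $\mathcal Z\subset\mathcal X$, where $L:\mathcal Z\to\mathcal X$ is bounded, $R:\mathcal Z\times\R^p\to\mathcal X$ is smooth, and $R$ and $D_VR$ vanish at the origin. Assume that the spectrum of $L$ in a strip around $\rmi\R$ consists of finitely many imaginary eigenvalues of finite multiplicity, and that $\|(L-\rmi\sigma)^{-1}\|_{\mathcal X\to\mathcal X}\le C/|\sigma|$ for large real $\sigma$. Then there is a locally invariant center manifold in $\mathcal Z$, of any prescribed finite smoothness in $(V,\lambda)$. It contains all solutions that are small on $\R$, and it respects isometric symmetries.

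Write \eqref{e:sh} with $\rho\equiv\mu$ as $U_x=\mathcal G(U)$ for $U=(u,u_x,u_{xx},u_{xxx})$, in
\[
\mathcal X=H^3\times H^2\times H^1\times L^2,\qquad\mathcal Z=H^4\times H^3\times H^2\times H^1 .
\]
We treat $k_y-\kz$, $c_x$, and $\omega=c_xk_x$ as independent parameters. Let $\hat u=\langle u\rme^{-\rmi y}\rangle$ and $\phi=\arg\hat u$, and set $U(x,y)=V(x,y+\phi(x))$. Then $V$ lies in the hyperplane $\operatorname{Im}\hat V_1=0$ and solves
\begin{equation}\label{e:V}
V_x=\mathcal G(V)-\phi'V_y,\qquad\phi'=\operatorname{Im}\hat V_2/\hat V_1 .
\end{equation}
The linearization of \eqref{e:V} at $V_\mathrm{p}=(\up,0,0,0)$ is the quotient of $\mathcal G'(V_\mathrm{p})$ by its kernel $\R\,\partial_yV_\mathrm{p}$. On the $l$-th harmonic, in orthonormal coordinates for $\mathcal X$ with homogeneous Sobolev norms, the principal part of $\mathcal G'(V_\mathrm{p})$ is $|l|$ times a fixed matrix with eigenvalues $\pm\kz$. The remainder is bounded on $\mathcal X$. This gives a compact resolvent and the required bound. By Lemma \ref{l:lin}, the only imaginary eigenvalue of the quotient is zero, with multiplicity three. Moreover, $q=(\phi',\phi'',\phi''')$, which is a smooth function of $V$, gives coordinates on the center manifold.

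Let $k_y=\kz-\eps^2$, and suppose that $q_i=\rmO(\eps^i)$, $c_x=\rmO(\eps^3)$, and $k_x=\rmO(\eps)$. The tangent space is known from Lemma \ref{l:lin}, so on the manifold
\begin{equation}\label{e:tan}
V_1=\up+\rmO(\eps^2),\qquad V_2=q_1\up'+\rmO(\eps^2),\qquad j=n_0(q_1-k_x)+\rmO(\eps^2).
\end{equation}
The reflection $y\mapsto-y$ changes the signs of $q$, $\omega$, and $\mathcal S$. Up to order $\eps^3$, the Taylor expansion of $\mathcal S$ therefore contains only $q_1,q_2,q_3,q_1^3$, and $\eps^2q_1$. Lemma \ref{l:lin} gives the first three coefficients. The other two follow from \eqref{e:rot}, since rotated stripes are equilibria of \eqref{e:V} close to $V_\mathrm{p}$ and thus lie on the manifold. We obtain
\[
\mathcal S=\beta q_3+2D'q_1\Big(\eps^2-\frac{q_1^2}{2\kz}\Big)+\rmO(\eps^4).
\]
We use $\mathcal S$ as a coordinate in place of $q_3$. With $\ell=\sqrt{2D'/\beta}$ and $d=2D'\ell/n_0=8+\rmO(\mu)$, we scale parameters and variables by
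\begin{gather}
k_y=\kz-\eps^2,\qquad k_x=\sqrt{2\kz}\,\eps\eta,\qquad c_x=d\,\eps^3c,\label{e:par}\\
X=\ell\eps x,\qquad\phi'=\sqrt{2\kz}\,\eps\psi,\qquad\mathcal S=2D'\sqrt{2\kz}\,\eps^3m.\label{e:var}
\end{gather}
By \eqref{e:mom} and \eqref{e:tan}, the reduced equation is
\begin{equation}\label{e:red}
\psi''=\psi^3-\psi+m+\rmO(\eps),\qquad m'=c\,(\psi-\eta+\rmO(\eps)).
\end{equation}
The error bounds hold, with any fixed number of derivatives, on bounded sets of $(\psi,\psi',m,c,\eta)$. The stripe $\up(k_xx+y;k)$ is an exact equilibrium of \eqref{e:red}, with $\psi=\eta$.

\section{Arbitrary growth rates: a scalar shooting problem}\label{s:3}

We reduce \eqref{e:ch}--\eqref{e:bc} to one equation and state the result in \S\ref{s:3.1}. We then bound the speed in \S\ref{s:3.2}, continue the primary branch in \S\ref{s:3.3}, and count wrinkles in \S\ref{s:3.4}. By symmetry, we may assume that $\eta>0$.

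\subsection{The shooting function}\label{s:3.1}
The eigenvalues of \eqref{e:ch} at $\psi=\eta$ solve
\begin{equation}\label{e:char}
\nu^3+(1-3\eta^2)\nu=c .
\end{equation}
Suppose that $c>0$, or that $c=0$ and $3\eta^2>1$. Then there is one simple positive root $\nu$. The other two have sum $-\nu$ and product $c/\nu$, so their real parts are nonpositive, and negative if $c>0$. Let $(\psi,m)(X;c,\eta)$ be the orbit in the unstable manifold with $\eta-\psi\sim\rme^{\nu X}$. Let $\mathcal D$ be the set of $(c,\eta,X_0)$ for which this orbit exists up to $X_0$, and define the analytic map
\[
G:\mathcal D\to\R^2,\qquad G(c,\eta,X_0)=(\psi,m)(X_0;c,\eta).
\]
Zeros of $G$ solve \eqref{e:ch}--\eqref{e:bc} after a shift in $X$.

At $c=0$, we have $m\equiv\eta-\eta^3$, and for $\eta=1$ the orbit is a translate of $-\tanh(X/\sqrt2)$. This gives a zero of $G$ at which $\partial_{(\eta,X_0)}G$ is invertible. We call its continuation to small $c$ the \emph{primary branch}. It is the branch found in \cite{source}, and \eqref{e:local} follows from $\eta-\eta^3=c\int(\eta-\psi)$.

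\begin{theorem}\label{t:ch}
Let $\mathcal M$ be the set of $(c,\eta)\in(0,\infty)^2$ for which \eqref{e:ch}--\eqref{e:bc} has a solution.
\begin{enumerate}
\item[(i)] $\mathcal M$ is the zero set of an analytic function $\Phi:(0,\infty)\times(0,1)\to\R$, and each point of $\mathcal M$ carries exactly one solution.
\item[(ii)] $\Phi>0$ whenever $c\ge\min\{1/2,\sqrt2\,\eta(1-\eta^2)\}$.
\item[(iii)] For every $0<c\le1/4$, the function $\Phi(c,\cdot)$ takes negative values and thus has at least two zeros. The primary branch is the initial piece of a simple curve in $\mathcal M$ along which $c$ attains a maximum in $(1/4,1/2)$ and eventually tends to zero.
\item[(iv)] Let $N_c=\lfloor1/(12000\,c)\rfloor$. Then $\Phi(c,\cdot)$ changes sign at least $N_c$ times. For each integer $0\le n<N_c$, there is a solution with exactly $n$ zeros in $X<0$, all simple.
\end{enumerate}
\end{theorem}

At a zero of $\psi$ the slope of the stripes changes sign, so (iv) counts wrinkles. We have not optimized the constant.

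We first prove (i). Set $z=\eta-\psi$ and $W(\psi)=\psi^2/2-\psi^4/4$. Differentiation shows that, on the unstable manifold,
\begin{equation}\label{e:en}
\tfrac12(\psi')^2+W(\psi)+mz+c\int_{-\infty}^Xz^2=W(\eta).
\end{equation}
For $c>0$, this prevents $z$ from vanishing on a nonconstant orbit. Only the orbit with $z>0$ can therefore reach $\psi=0$. Along it, $m'=-cz<0$, so $m$ can vanish only if $\eta<1$, and only once.

Let $\eta<1$. While $m\ge0$, \eqref{e:en} gives $|\psi|<\eta$ and a bound on $\psi'$. If $m$ stayed positive forever, $z$ would be square integrable with bounded derivative. Then $z\to0$, which contradicts \eqref{e:en}. Hence $m$ has a simple zero $X_*(c,\eta)$, and (i) holds with
\[
\Phi(c,\eta)=\psi(X_*;c,\eta).
\]

\subsection{Upper bounds on the speed}\label{s:3.2}
The function $z$ solves
\begin{equation}\label{e:z}
z'''+\big(1-3(\eta-z)^2\big)z'=cz .
\end{equation}
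On the initial interval where $z'>0$, we use $t=z/\eta$ as independent variable and set
\[
P=\frac{(z')^2}{2\nu^2\eta^2},\qquad h=\frac{\nu z}{z'}=\frac t{\sqrt{2P}},\qquad b=\frac{3\eta^2}{\nu^2},\qquad\gamma=\frac c{\nu^3}.
\]
By \eqref{e:char}, $\nu^{-2}=b+\gamma-1$. Thus $(b,\gamma)$ are coordinates on the parameter plane, and $c=\gamma(b+\gamma-1)^{-3/2}$. Equation \eqref{e:z} becomes
\begin{equation}\label{e:P}
P_{tt}=1-bt(2-t)+\gamma(h-1),\qquad P(0)=P_t(0)=0 .
\end{equation}

\begin{lemma}\label{l:h}
For $c>0$, we have $h>1$ as long as $0<t\le1$ and $z'>0$.
\end{lemma}
\begin{proof}
Let $Z=P/t^2=1/(2h^2)$ and $\xi=\log t$. Then
\[
Z_{\xi\xi}+3Z_\xi+\mathcal V'(Z)=-bt(2-t),\qquad\mathcal V'(Z)=2Z-1-\gamma\big((2Z)^{-1/2}-1\big).
\]
Here $\mathcal V$ is convex, and we normalize its minimum to be $\mathcal V(1/2)=0$. The function
$\mathcal H=\frac12Z_\xi^2+\mathcal V(Z)+bt(2-t)(Z-\frac12)$ vanishes at $t=0$ and satisfies
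\[
\mathcal H_\xi=-3Z_\xi^2+2bt(1-t)(Z-\tfrac12).
\]
Initially, $Z=\frac12-\frac{2b}{6+\gamma}t+\rmO(t^2)<\frac12$. At a first return to $Z=\frac12$ with $t\le1$, we would thus have $\mathcal H<0$. But $\mathcal H=\frac12Z_\xi^2$ there.
\end{proof}

To prove (ii), we show that $c<\min\{1/2,\sqrt2\eta(1-\eta^2)\}$ whenever $\psi$ vanishes somewhere in $X\le X_*$. At the first zero of $\psi$, we have $z''=-m\le0$. Hence $z''$ has a first zero $X_1$, with $t_1\le1$, and $z'$ increases up to $X_1$. By \eqref{e:P} and Lemma \ref{l:h},
\[
0=P_t(t_1)>t_1-b(t_1^2-t_1^3/3)\ge t_1(1-2b/3).
\]
Thus $b>3/2$, that is, $\nu<\sqrt2\eta$. By \eqref{e:char}, this means $c<\sqrt2\eta(1-\eta^2)$.

Next, multiply \eqref{e:z} by $z$ and integrate up to $X_1$. With $z_1=z(X_1)\le\eta$ and $p=z'(X_1)$, we find
\[
\frac32\Big(\frac c3\Big)^{2/3}z_1^2\le\frac{p^2}2+\frac{cz_1^3}{3p}\le\frac{p^2}2+c\int_{-\infty}^{X_1}z^2
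=z_1^2\Big(\frac{1-3\eta^2}2+2\eta z_1-\frac34z_1^2\Big)\le z_1^2\Big(\frac12-\frac{\eta^2}4\Big).
\]
Hence $c\le3^{-1/2}(1-\eta^2/2)^{3/2}$. This bound is less than $1/2$ for $\eta\ge0.43$, and the previous one is less than $1/2$ for $\eta\le0.43$. This proves (ii). In particular, $\mathcal M\cap\{c\ge c_0\}$ is compact for every $c_0>0$.

\subsection{The primary branch turns back}\label{s:3.3}
Consider the box $\mathcal Q=\{3/2\le b\le2,\ 0<\gamma\le4/9\}$. Integrating \eqref{e:P} twice gives
\begin{equation}\label{e:h}
h(t)^{-2}=1-\tfrac23bt+\tfrac16bt^2+2\gamma\int_0^1(1-\tau)\big(h(t\tau)-1\big)\rmd\tau .
\end{equation}
In $\mathcal Q$, Lemma \ref{l:h} then yields $h^{-2}>(1-t)(1-t/3)\ge(1-t)^{4/3}$ on $(0,1]$. So $\psi$ decreases monotonically to a simple zero. At that zero, $m=-\nu^2\eta\Lambda$, where
\[
\Lambda:=P_t(1)=1-\tfrac23b+\gamma\int_0^1(h-1)\,\rmd t .
\]

\begin{lemma}\label{l:box}
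In $\mathcal Q$, we have $\Lambda>0$ for $b=3/2$ and $\Lambda<0$ for $b=2$.
\end{lemma}
\begin{proof}
The first claim follows from $h>1$. Let $b=2$. By convexity,
$h(t\tau)-1\le(1-t\tau)^{-2/3}-1\le t\big((1-\tau)^{-2/3}-1\big)$. Therefore \eqref{e:h} gives
\[
h^{-2}\le1-(\tfrac43-\tfrac\gamma2)t+\tfrac13t^2\le1-t+\tfrac13t^2\le(1+t/2)^{-2}.
\]
Inserting $h-1\ge t/2$ into \eqref{e:h}, we obtain $h^{-2}\ge1-(\frac43-\frac\gamma6)t+\frac13t^2$, and so
\[
\int_0^1h\le Y(\gamma):=\sqrt3\,\log\frac{2+\sqrt3-\gamma/4}{1+\sqrt{\gamma/2}-\gamma/4}.
\]
The function $Y$ is decreasing, with $Y(0)<2.29$, $Y(1/4)<1.81$, and $Y(2/5)<1.72$. Hence $\gamma(Y-1)<1/3$ on each of $[0,\frac14]$, $[\frac14,\frac25]$, and $[\frac25,\frac49]$.
\end{proof}

In $\mathcal Q$, the speed $c$ increases with $\gamma$, and $c\ge12/13^{3/2}>1/4$ on the edge $\gamma=4/9$. For $0<c\le1/4$, the level set of $c$ is therefore an arc from $b=3/2$ to $b=2$. By Lemma \ref{l:box}, it contains points with $\Lambda<0$ arbitrarily close to a zero of $\Lambda$. At such points, $m$ vanishes just after the first zero of $\psi$, and so $\Phi<0$.

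Let $\mathcal M_0$ be the zero set of $\Lambda$ in $\mathcal Q$. We record three properties.
\begin{itemize}
\item[(a)] $\mathcal M_0$ is open and closed in $\mathcal M\cap\mathcal Q$, because the first zero of $\psi$ is simple.
\item[(b)] $\mathcal M_0$ avoids the edges $b=3/2$ and $b=2$.
\item[(c)] For small $c$, $\mathcal M_0$ coincides with the primary branch. Indeed, $0=\Lambda\le1-\frac23b+2\gamma$ forces $(c,\eta)\to(0,1)$ as $\gamma\to0$, and local uniqueness applies.
\end{itemize}

The zero set of a nontrivial analytic function of two variables is a locally finite graph. Keep only the edges across which $\Phi$ changes sign; the primary branch is part of one. An even number of these edges meet at each vertex. We can therefore extend the primary branch without repeating an edge until it leaves every compact set, and then erase loops. Along the resulting simple curve, $c<1/2$ and eventually $c\to0$, by (ii). By (a)--(c), the curve must reach the edge $\gamma=4/9$, where $c>1/4$. This proves (iii).

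\subsection{Pinned wrinkles}\label{s:3.4}
Let $9/10\le\eta^2<1$ and $X\le X_*$, so that $|\psi|<\eta$. The function $H=\frac12(\psi')^2+W(\psi)-m\psi$ satisfies $H'=-m'\psi\ge\eta m'$. Hence
\[
H\ge H(-\infty)-\eta(\eta-\eta^3)=\tfrac74\eta^4-\tfrac32\eta^2\ge0.0675 .
\]
In particular, $(\psi,\psi')\neq0$. Write $(\psi,-\psi')=r(\cos\theta,\sin\theta)$ with $\theta(-\infty)=0$. Then
\[
r^2\theta'=(\psi')^2+\psi^2-\psi^4-m\psi .
\]
At zeros of $\psi$ we have $\theta'=1$, so $\theta$ crosses the levels $\pi/2+\pi\mathbb Z$ only upward. The final angle $\theta(X_*)$ is continuous in $\eta$. For $\eta$ close to $1$, it lies in $(-\pi/2,\pi/2)$, by \S\ref{s:3.2}.

Now take $\eta^2=9/10$, so that $m(-\infty)>1/60$. Since $|m'|\le2c$, the interval on which $0\le m\le1/60$ has length at least $1/(120c)$. There, $H\le r^2/2+mr$ implies $r\ge1/3$, and so $\theta'\ge1-\eta^2-m/r\ge1/20$. If $N_c\ge1$, we conclude that
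\[
\theta(X_*)\ge\frac1{2400\,c}-\frac\pi2>N_c\,\pi .
\]
As $\eta$ decreases from $1$, the final angle therefore passes through $\frac\pi2,\pi,\frac{3\pi}2,\dots,N_c\pi$. The value $(n+\frac12)\pi$ gives a solution with $n$ interior zeros. At the value $n\pi$, we have
\begin{equation}\label{e:alt}
(-1)^n\Phi\ge1/3 .
\end{equation}
This proves (iv) and completes the proof of Theorem \ref{t:ch}.

\section{From Cahn-Hilliard to Swift-Hohenberg: gluing at the step}\label{s:4}

We state the main result in \S\ref{s:4.1}, derive the boundary conditions in \S\ref{s:4.2}, and finish the proof in \S\ref{s:4.3}.

\subsection{Oblique fronts}\label{s:4.1}

\begin{theorem}\label{t:sh}
There are $\mu_0,\bar c>0$ with the following property. For all $0<\mu<\mu_0$ and $0<c_0<\bar c$, there is $\eps_0>0$ such that, for $0<\eps<\eps_0$ and
\[
k_y=\kz-\eps^2,\qquad k_x=\sqrt{2\kz}\,\eps\eta,\qquad c_x=d\,\eps^3c,\qquad d=8+\rmO(\mu)\text{ as in \S\ref{s:2.3}},
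\]
the Swift-Hohenberg equation \eqref{e:sh} has the following fronts, all with $k_x>0$.
\begin{enumerate}
\item[(i)] There are fronts along a $C^1$ branch $\eta=\eta_\eps(c)$, $0\le c\le c_0$. At $c_x=0$,
\[
k_x^2+k_y^2=\kz^2,\qquad\frac{\rmd k_x}{\rmd c_x}=-\frac{\sqrt{\kz}\,\log2+\rmO(\eps)}{d\,(\kz-k_y)} .
\]
\item[(ii)] There is a compact connected set of parameters $(c,\eta)$ in $\{c\ge c_0\}$, each carrying a front, that joins $(c_0,\eta_\eps(c_0))$ to a different point on the line $c=c_0$. The maximum of $c$ on this set lies in $[1/4,1/2)$.
\item[(iii)] For every $c\in[c_0,1/4]$, there are fronts for at least $\max\{2,N_c\}$ different values of $k_x$, where $N_c=\lfloor1/(12000\,c)\rfloor$.
\end{enumerate}
\end{theorem}

The fronts are built from a stationary perpendicular front. Let $H^i_\delta$ and $L^2_\delta$ denote the Sobolev spaces with weight $\rme^{\delta|x|}$. Fix a smooth cutoff $\chi$ with $\chi=1$ for $x\le-1$ and $\chi=0$ for $x\ge0$. We rely on the following fact, whose proof we postpone to \S\ref{s:5}.

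\begin{proposition}[Nondegeneracy]\label{p:nd}
For every small $\mu>0$, there are $\delta>0$ and a solution $u_*$ of \eqref{e:sh} at $k_y=\kz$, $c_x=0$, which is even in $y$ and satisfies $u_*-\chi\up\in H^4_{2\delta}$. Set
\[
\mathcal L_*=-M^2+\rho-3u_*^2,\qquad g_1=-4M\partial_x\partial_yu_* .
\]
There is $g_0\in L^2_\delta$ with $\int\langle g_0\partial_yu_*\rangle\,\rmd x\ne0$ such that
\[
H^4_\delta\times\R^2\to L^2_\delta,\qquad(w,\lambda_0,\lambda_1)\mapsto\mathcal L_*w+\lambda_0g_0+\lambda_1g_1,
\]
is an isomorphism.
\end{proposition}

Note that $g_1=\mathcal L_*(x\partial_yu_*)$. The proposition thus says that a uniform tilt of the front cannot be corrected locally. This is the source of the condition $\psi(0)=0$.

\subsection{Effective boundary conditions}\label{s:4.2}

\begin{proposition}[Gluing]\label{p:glue}
Fix a small $\mu>0$ and a compact set $\mathcal K\subset\mathcal D$. For small $\eps>0$, there is a map $G_\eps=G+\rmO(\eps)$ in $C^1(\mathcal K,\R^2)$ such that every zero of $G_\eps$ yields a front with parameters \eqref{e:par}.
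\end{proposition}

\begin{proof}
All bounds in this proof are uniform on $\mathcal K$ and also hold for first derivatives in $(c,\eta,X_0)$.

\emph{The far field.} The strong unstable manifold of the equilibrium $\psi=\eta$ of \eqref{e:red} depends smoothly on $(c,\eta,\eps)$. It contains an orbit that is $\rmO(\eps)$-close to the orbit of \S\ref{s:3.1}, uniformly in $X\le X_0$. Evaluating this orbit at $X_0+\ell\eps x$ gives an exact solution
\[
\uc(x,y)=\tuc(x,y+\phi(x))
\]
of \eqref{e:sh} in $x\le0$. As $x\to-\infty$, it converges exponentially to a $y$-translate of $\up(k_xx+y;k)$.

Let $\vartheta_0=\phi'(0)$ and $\vartheta=\chi\phi'+(1-\chi)\vartheta_0$. By \eqref{e:tan} and \eqref{e:var}, uniformly in $x$,
\begin{equation}\label{e:small}
\vartheta=\rmO(\eps),\qquad\vartheta',\vartheta'',\vartheta'''=\rmO(\eps^2),\qquad\tuc-\up=\rmO(\eps^2)\ \text{ in }C^4_\mathrm{b}\big((-\infty,0],H^4\big).
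\end{equation}

\emph{The core.} The phase $\phi$ is unbounded, so we work in sheared coordinates. Let $\Theta'=\vartheta$, with $\Theta=\phi$ for $x\le-1$, and set
\[
u(x,y)=\tilde u(x,y+\Theta(x)),\qquad\tilde u=u_*+\chi(\tuc-\up)+w,\qquad w\in H^4_\delta .
\]
Equation \eqref{e:sh} becomes $\tilde{\mathcal F}(\tilde u)=0$, where $\tilde{\mathcal F}$ is $\mathcal F$ with $\partial_x$ replaced by $\partial_x+\vartheta\partial_y$. We claim that
\begin{equation}\label{e:exp}
\tilde{\mathcal F}(\tilde u)=\mathcal L_*w+\vartheta_0g_1+\mathcal R(w),\qquad\|\mathcal R(0)\|=\rmO(\eps^2),\qquad\|D\mathcal R(w)\|=\rmO(\eps+\|w\|),
\end{equation}
where $\mathcal R$ maps the unit ball of $H^4_\delta$ into $L^2_\delta$.

The bound on $D\mathcal R$ follows directly from \eqref{e:small}. For $\mathcal R(0)$, we expand around $\eps=0$, where the residual vanishes. In $x\ge-1$, every term is compactly supported or contains a derivative of $u_*$ of order zero to four. In $x\le-1$, we first subtract $\tilde{\mathcal F}(\tuc)=0$, and then every term contains $u_*-\up$ or one of its derivatives. All terms thus lie in $L^2_{2\delta}$. By \eqref{e:par} and \eqref{e:small}, the only one that is not $\rmO(\eps^2)$ is $\vartheta g_1$. Since $|\vartheta-\vartheta_0|\le C\eps^2|x|$, we have $(\vartheta-\vartheta_0)g_1=\rmO(\eps^2)$ in $L^2_\delta$. This proves \eqref{e:exp}.

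By Proposition \ref{p:nd} and the contraction principle, the modified equation
\begin{equation}\label{e:mod}
\tilde{\mathcal F}(\tilde u)=\lambda_0g_0+\lambda_1g_1
\end{equation}
has a unique small solution $(w,\lambda_0,\lambda_1)$. It satisfies $w=\rmO(\eps^2)$ and
\begin{equation}\label{e:b1}
\lambda_1=\vartheta_0+\rmO(\eps^2)=\sqrt{2\kz}\,\eps\big(\psi(X_0;c,\eta)+\rmO(\eps)\big).
\end{equation}

\emph{The momentum.} Instead of expanding $\lambda_0$, consider $J=\int_\R\langle u_y\mathcal F(u)\rangle\,\rmd x$. If $\lambda_1=0$, then $J=\lambda_0\int\langle\tilde u_yg_0\rangle\,\rmd x$ by \eqref{e:mod}, and this integral is nonzero for small $\eps$. Hence $\lambda_1=J=0$ implies $\mathcal F(u)=0$.

Integrate \eqref{e:mom} for $u$ over $(-L,\infty)$ and for $\uc$ over $(-L,0)$. Subtracting and letting $L\to\infty$ gives
\[
J=\mathcal S[\uc](0)+c_x\Big(\int_{-\infty}^0\big(j[u]-j[\uc]\big)\rmd x+\int_0^\infty j[u]\,\rmd x\Big).
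\]
Here $j[u]=\langle\tilde u_x\tilde u_y+(\vartheta-k_x)\tilde u_y^2\rangle$, and both integrands are exponentially localized. They vanish at $\eps=0$ because $u_*$ is even in $y$. The bracket is therefore $\rmO(\eps)$, and
\begin{equation}\label{e:b2}
J=2D'\sqrt{2\kz}\,\eps^3\big(m(X_0;c,\eta)+\rmO(\eps)\big).
\end{equation}
Define $G_\eps$ by dividing $(\lambda_1,J)$ by the prefactors in \eqref{e:b1} and \eqref{e:b2}. At a zero of $G_\eps$, a $y$-translate of $u$ is a front.
\end{proof}

\subsection{Proof of Theorem \ref{t:sh}}\label{s:4.3}
Choose $\bar c<1/4$ so small that, for $c\le\bar c$, the matrix $\partial_{(\eta,X_0)}G$ is invertible along the primary branch and property (c) of \S\ref{s:3.3} holds. Given $c_0<\bar c$, choose $\eta_-$ near $0$ and $\eta_+$ near $1$ with $\sqrt2\eta_\pm(1-\eta_\pm^2)<c_0$, and let $\Omega=[c_0,1/2]\times[\eta_-,\eta_+]$. Let $\mathcal K$ be a compact neighborhood in $\mathcal D$ of the primary branch over $[0,c_0]$ and of the graph of $X_*$ over $\Omega$.

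The primary branch persists as a branch of zeros of $G_\eps$, with error $\rmO(\eps)$ in $C^1$. The slope in (i) then follows from \eqref{e:local}. At $c_x=0$, the momentum is constant in $x$ and vanishes at $+\infty$. So $k_xD(k)=0$ by \eqref{e:rot}, and $k=\kz$. This proves (i).

Since $m'(X_*)<0$, we can solve the second component of $G_\eps=0$ for $X_0$ over $\Omega$. The first component becomes a function $\Phi_\eps=\Phi+\rmO(\eps)$ in $C^1(\Omega)$, whose zeros give fronts. By Theorem \ref{t:ch}, $\Phi$ is positive on the edges $\eta=\eta_\pm$ and $c=1/2$, and $\min_\eta\Phi$ is negative on the compact interval $c_0\le c\le1/4$. These signs persist for $\Phi_\eps$, as do those in \eqref{e:alt}. This proves (iii).

For (ii), we use the continuation principle of degree theory; see \cite{rab}. Let $\mathcal O$ be bounded and relatively open in $[c_0,c_1]\times\R$, and suppose that $\Phi_\eps$ has no zeros on its relative boundary. Then the component of the zero set through a simple zero of $\Phi_\eps(c_0,\cdot)$ in $\mathcal O$ either reaches $c=c_1$ or meets $c=c_0$ again. We apply this twice to the component through $(c_0,\eta_\eps(c_0))$.

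First take $\mathcal O=[c_0,1/2]\times(\eta_-,\eta_+)$. The component cannot reach $c=1/2$, so it returns to $c=c_0$. Next take $c_1=1/4$, and let $\mathcal O$ be a neighborhood that isolates $\mathcal M_0\cap\{c_0\le c\le1/4\}$ from the rest of $\mathcal M$. Such a neighborhood exists by (a) and (b). By (c), $\Phi_\eps(c_0,\cdot)$ has only one zero in $\mathcal O$, so the component reaches $c=1/4$. \qed

\section{The perpendicular front and its nondegeneracy}\label{s:5}

It remains to prove Proposition \ref{p:nd}. With $s=-\mu^{1/4}x$, the amplitude of a perpendicular front is governed at leading order by the Newell-Whitehead-Segel equation
\begin{equation}\label{e:a}
a''''=\sign(s)\,a-a^3,\qquad a(-\infty)=0,\qquad a(+\infty)=1 .
\end{equation}
We construct and estimate a solution in \S\ref{s:5.1}, prove positivity of its phase linearization in \S\ref{s:5.2}, and return to \eqref{e:sh} in \S\ref{s:5.3}. A related fourth-order system describes orthogonal domain walls; there, heteroclinics were found by minimization in \cite{bhi}, and persistence was studied in \cite{iooss}. The monotone quantities $I$ and $N$ below are classical in the oscillation theory of fourth-order equations \cite{ln}.

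\subsection{The shape of the amplitude front}\label{s:5.1}
Expanding $\int_s^\infty(f''+2\kappa f'+2\kappa^2f)^2\ge0$ shows that, for $f\in H^2$ and $\kappa>0$,
\begin{equation}\label{e:tr}
\int_s^\infty\big((f'')^2+4\kappa^4f^2\big)\ge\big(4\kappa^3f^2+4\kappa^2ff'+2\kappa(f')^2\big)(s)\ge2\kappa^3f(s)^2 .
\end{equation}
We use this with $\kappa=1/\sqrt2$ for $a(-s)$. For $1-a(s)$, we first use it with $\kappa_0=(3/16)^{1/4}$, for which $4\kappa_0^4=3/4$, $\kappa_0>0.658$, and $\kappa_0^3>0.2849$.

\begin{lemma}\label{l:a}
Problem \eqref{e:a} has a solution that converges exponentially at both ends and has the following properties.
\begin{enumerate}
\item[(i)] $a(0)=1/2$ and $0<\alpha:=a'(0)<0.441$.
\item[(ii)] There are $0\le s_0<s_1$ with $a(s_1)=1$ such that $a'$ is positive on $[0,s_1]$, increasing on $[0,s_0]$, and decreasing on $[s_0,s_1]$. Moreover, $\bar\alpha:=a'(s_0)<\min\{\sqrt2\alpha,1/2\}$.
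\item[(iii)] $p:=a'(s_1)<0.335\,\bar\alpha<0.168$, and $|a-1|<0.081$ on $[s_1,\infty)$. Furthermore,
\[
\int_{s_1}^\infty(s-s_1)(a')^2\le\frac{p^2}{2.56},\qquad\int_{s_1}^\infty(a')^2\le0.884\,p^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Existence.} On $s>0$, the function $v=1-a$ should solve $v''''+\Gamma(v)v=0$, with $\Gamma(v)=(1-v)(2-v)$. We redefine $\Gamma=3/4$ for $v\ge1/2$, so that $\Gamma\ge3/4$ everywhere. Let $F(v)=\int_0^v\Gamma(\tau)\tau\,\rmd\tau$, which equals $v^2(2-v)^2/4$ for $v\le1/2$. Consider
\[
\mathcal E(a)=\int_\R(a'')^2+\int_{-\infty}^0\big(a^2+\tfrac12a^4\big)+\int_0^\infty2F(1-a)
\]
on the affine $H^2$-space of functions with the limits in \eqref{e:a}. This functional is coercive and weakly lower semicontinuous, so it has a minimizer $a$. The minimizer is $C^3$ and solves the modified equation. It converges exponentially because both limits are hyperbolic equilibria.

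Let $g=\frac12\rme^{-s/\sqrt2}\cos(s/\sqrt2)$, so that $-0.034<g\le\frac12$ on $s\ge0$. Comparing with the function that equals $g(-s)$ for $s<0$ and $1-g(s)$ for $s>0$, we find
\[
\mathcal E(a)\le\frac{\sqrt2}4+\int_0^\infty g^2(1-g)^2\le\frac{\sqrt2}4+1.034^2\cdot\frac{3\sqrt2}{32}<\frac12 .
\]

\emph{Proof of (i).} If $a(0)\le0$, then \eqref{e:tr} gives $\mathcal E\ge2\kappa_0^3>1/2$. So $a(0)>0$. The first integrals on the two half-lines are
\begin{equation}\label{e:ham}
a'a'''-\tfrac12(a'')^2+\tfrac12a^2+\tfrac14a^4=0\quad(s\le0),\qquad v'v'''-\tfrac12(v'')^2+F(v)=0\quad(s\ge0).
\end{equation}
At $s=0$, they give $F(1-a)=a^2/2+a^4/4$. The only positive root is $a=1/2$, where both sides equal $9/64$. If $\alpha\le0$, then \eqref{e:tr} gives $\mathcal E\ge\sqrt2/4+\kappa_0^3>1/2$. So $\alpha>0$.

For $s\ge0$, define
\[
I=vv'''-v'v''=\int_s^\infty\big((v'')^2+\Gamma v^2\big),\qquad N=(v')^2-vv''=\int_s^\infty I .
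\]
Both are positive and decreasing. The same quantities for $a(-s)$, evaluated at zero, are
\[
I_-=\alpha a''(0)-\tfrac12a'''(0),\qquad N_-=\alpha^2-\tfrac12a''(0)>0 .
\]
By \eqref{e:tr}, $I_-\ge\sqrt2/8>0.1767$ and $I(0)\ge\kappa_0^3/2>0.1424$. Since $I_-+I(0)=-a'''(0)$, \eqref{e:ham} yields $\alpha(I_-+I(0))\le9/64$. Thus $\alpha<0.441$.

\emph{Proof of (ii).} We have $N(0)=2\alpha^2-N_-<2\alpha^2$. From \eqref{e:ham}, we also obtain
\begin{equation}\label{e:N}
N^2=(v')^4+2v^2F(v)+2vv'I .
\end{equation}
If $\alpha\ge0.35$, this gives $N(0)^2=\frac9{128}-\alpha(I(0)-\alpha^3)\le\frac9{128}-0.35\cdot0.056<\frac1{16}$. If $\alpha<0.35$, then $2\alpha^2<1/4$. In both cases, $N(0)<1/4$.

At critical points of $v$, we therefore have $2v^2F(v)=N^2<9/128$, and so $v<1/2$. Hence $v\le1/2$ on $s\ge0$, and $a$ solves the unmodified problem \eqref{e:a}.

If $v$ were positive on $s\ge0$, then $v''''<0$ and decay would imply $v'''>0$, $v''<0$, and $v'>0$, which is absurd. So $v$ has a first zero $s_1$. On $[0,s_1)$, we have $(v'/v)'=-N/v^2<0$, and hence $v'<0$. At $s_1$, we have $p^2=N>0$ and $v''=I/p>0$. At any zero of $v''$ in $[0,s_1)$, we have $v'''=I/v>0$. Thus $v''$ changes sign at most once, from negative to positive, and this defines $s_0$. Either $s_0=0$ and $\bar\alpha=\alpha$, or $\bar\alpha^2=N(s_0)<N(0)$. This proves (ii). Since $\bar\alpha<1/2$, it also shows that $s_1>1$.

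\emph{Proof of (iii).} Suppose that $\Gamma(v)\ge4\kappa^4$ on $[s_1,\infty)$. Then \eqref{e:tr} gives $v''(s_1)\ge2\kappa p$, and \eqref{e:ham} gives $v'''(s_1)\le-2\kappa^2p$. For $0\le t\le1$, we have $v''''(s_1-t)\ge-2v(s_1-t)\ge-2\bar\alpha t$. Taylor's formula now yields
\[
\bar\alpha\ge-v'(s_1-1)\ge p(1+\kappa)^2-\bar\alpha/12 .
\]
Next, \eqref{e:tr} implies $I\ge(4+4\sqrt2)\kappa^2vv'$. So $N+(2+2\sqrt2)\kappa^2v^2$ is nonincreasing on $[s_1,\infty)$, with initial value $p^2$. At critical points of $v$, \eqref{e:N} gives $N\ge2\kappa^2v^2$. Altogether,
\begin{equation}\label{e:boot}
p\le\frac{13\,\bar\alpha}{12(1+\kappa)^2},\qquad\sup_{s\ge s_1}|v|\le\frac p{\kappa\sqrt{4+2\sqrt2}} .
\end{equation}
With $\kappa=\kappa_0$, this gives $|v|<0.115$, and hence $\Gamma>1.66>4\cdot0.8^4$. We may therefore apply \eqref{e:boot} again with $\kappa=0.8$, which gives the pointwise bounds in (iii).

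With $t=s-s_1$, $\kappa=0.8$, and integrals over $[s_1,\infty)$,
\[
\int t(v')^2=-\int tvv''\le\frac1{4\kappa^2}\int t\big((v'')^2+\Gamma v^2\big)=\frac{N(s_1)}{4\kappa^2}=\frac{p^2}{2.56}.
\]
At extrema of $v'$, we have $(v')^2=N\le p^2$, so $(v')^2\le p^2$ on $[s_1,\infty)$. The last bound in (iii) now follows from $(\int f)^2\le2\sup f\int tf$, which holds for all $f\ge0$ on $t\ge0$.
\end{proof}

\subsection{Positivity}\label{s:5.2}
The linearizations at $a$ in the directions of phase and amplitude are
\[
\Li=\partial_s^4-\sign s+a^2,\qquad\Lr=\Li+2a^2 .
\]
Note that $\Li a=0$. We work with functions $B=B_0+(\lambda+\lambda's)a$, where $\lambda,\lambda'\in\R$ and $B_0\in H^4_\delta(\R)$ for some $\delta>0$. For these, integration by parts gives
\begin{equation}\label{e:Q}
\int a\,\Li B=0,\qquad Q(B):=\int B\,\Li B=\int(B'')^2+(a^2-\sign s)B^2 .
\end{equation}

\begin{lemma}\label{l:Q}
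For all such $B$, we have $Q(B)\ge0$. If $\Li B=0$, then $B$ is a multiple of $a$.
\end{lemma}

\begin{proof}
By \eqref{e:Q}, adding a multiple of $a$ does not change $Q$, so we may assume that $B(0)=0$. On $s\ge0$, where $a\ge1/2$, we use Jacobi's substitution $B=a\varphi$ and set $\theta=\varphi'$. By \eqref{e:tr}, the half-line $s<0$ contributes at least $\sqrt2B'(0)^2=\frac{\sqrt2}4\theta(0)^2$ to $Q$. On $s>0$, we have $(a^2-1)B^2=-a''''a\varphi^2$. Since $\varphi(0)=0$, this half-line contributes
\begin{align*}
\int_0^\infty\big((a\varphi)''\big)^2-a''(a\varphi^2)''&=\int_0^\infty a^2(\theta')^2+4aa'\theta\theta'+\big(4(a')^2-2aa''\big)\theta^2\\
&=\alpha\,\theta(0)^2+\int_0^\infty e,
\end{align*}
where $e=a^2(\theta')^2+8aa'\theta\theta'+6(a')^2\theta^2$.

\emph{The rising part.} For any Lipschitz function $\varrho$, completing the square gives
\[
e-(a\varrho\theta^2)'=\big(a\theta'+(4a'-\varrho)\theta\big)^2+\big((\varrho-2a')(5a'-\varrho)-a\varrho'\big)\theta^2 .
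\]
On $[0,s_1]$, choose $\varrho=\min\{2\bar\alpha,5a'\}$, so that $2a'\le\varrho\le5a'$. By Lemma \ref{l:a}, $\varrho$ equals $2\bar\alpha$ on $[0,s_0]$, is nonincreasing on $[s_0,s_1]$, and equals $5p$ at $s_1$. The right-hand side is therefore nonnegative, and
\[
\int_0^{s_1}e\ge5p\,\theta(s_1)^2-\bar\alpha\,\theta(0)^2 .
\]
Since $\bar\alpha<\sqrt2\alpha<\alpha+\sqrt2/4$, we obtain $Q\ge5p\,\theta(s_1)^2+\int_{s_1}^\infty e$.

\emph{The tail.} With $\zeta=a^4\theta$, we have $e=a^{-6}(\zeta')^2-10a^{-8}(a')^2\zeta^2$. Set
\[
Q_1=5p\,\zeta(s_1)^2+\int_{s_1}^\infty a^{-6}(\zeta')^2 .
\]
By the Cauchy-Schwarz inequality, $\zeta(s)^2\le\big(\frac1{5p}+1.081^6(s-s_1)\big)Q_1$ for $s\ge s_1$. Lemma \ref{l:a}(iii) then gives
\[
10\int_{s_1}^\infty a^{-8}(a')^2\zeta^2\le\frac{10}{0.919^8}\Big(\frac{0.884\,p}5+\frac{1.081^6\,p^2}{2.56}\Big)Q_1\le19.7\,(0.0298+0.0176)\,Q_1\le0.94\,Q_1 .
\]
Hence $Q\ge0.06\,Q_1\ge0$. If $\Li B=0$, then $Q=0$, and so $\theta=0$ on $[s_1,\infty)$. Thus $B$ is a multiple of $a$ there, and everywhere by uniqueness for the differential equation.
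\end{proof}

Fix $\delta>0$ so small that $2\delta$ is less than the decay rates of $a$ at both ends, and in particular less than $1/\sqrt2$. Fix also a smooth, compactly supported $f_0$ with $\int af_0\ne0$.

\begin{lemma}[Fredholm properties]\label{l:fr}
The following maps are isomorphisms:
\[
\Lr:H^4_{\delta'}\to L^2_{\delta'}\quad(\delta'=\delta,2\delta),\qquad
H^4_\delta\times\R^2\to L^2_\delta,\quad(B_0,\lambda_0,\lambda_1)\mapsto\Li B_0+\lambda_0f_0+\lambda_1a''' .
\]
\end{lemma}

\begin{proof}
In the weighted spaces, the limiting equations at $s=\pm\infty$ are hyperbolic. By Palmer's theorem \cite{palmer}, both operators are then Fredholm with index $n_-+n_+-4$, where $n_\pm$ is the dimension of the space of solutions of the limiting equation that decay in the weighted sense at $\pm\infty$. For $\Lr$, the limits are $\partial_s^4+1$ and $\partial_s^4+2$, and the index is $0$. For $\Li$, they are $\partial_s^4+1$ and $\partial_s^4$, and the index is $-2$. It therefore suffices to prove injectivity.

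For $\Lr$, this follows from $\int B\Lr B=Q(B)+2\int a^2B^2$. For the second map, note that $\Li(sa)=4a'''$. An element of the kernel thus satisfies $\Li B=-\lambda_0f_0$ with $B=B_0+\lambda_1sa/4$. By \eqref{e:Q}, $\lambda_0=0$. By Lemma \ref{l:Q}, $B$ is a multiple of $a$. Letting $s\to\infty$ gives $\lambda_1=0$, and then $B_0=0$.
\end{proof}

\subsection{Proof of Proposition \ref{p:nd}}\label{s:5.3}
Set $u=\sqrt{4\mu/3}\,U(s,y)$, and let $U_\mathrm{p}=\cos y+\rmO(\mu)$ be the scaled stripe. At $k_y=\kz$ and $c_x=0$, equation \eqref{e:sh} becomes
\[
\mathcal B_\mu U-(1+\sign s)U+\tfrac43U^3=0,\qquad\mathcal B_\mu=M_\mu^2+1,\qquad M_\mu=\partial_s^2+\mu^{-1/2}T .
\]
Let $\Pi$ be the projection onto first harmonics, and $\mathcal B_0=\partial_s^4+1$. On first harmonics, $\mu^{-1/2}T=\rmO(\mu^{3/2})$. On harmonics $|l|\ge3$, the symbol of $M_\mu$ has modulus at least $\frac12(\sigma^2+\mu^{-1/2}l^2)$. This remains true after the shifts $\sigma\mapsto\sigma\pm\rmi\delta'$ induced by the weights. Hence, as $\mu\to0$ and for $\delta'=\delta,2\delta$,
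\begin{equation}\label{e:conv}
\mathcal B_\mu^{-1}\to\mathcal B_0^{-1}\Pi\ \text{ in norm},\qquad\mathcal B_\mu^{-1}M_\mu\to\mathcal B_0^{-1}\partial_s^2\Pi\ \text{ strongly},
\end{equation}
as uniformly bounded operators from $L^2_{\delta'}$ to $H^2_{\delta'}$.

\emph{Existence.} Let $\chi_+(s)=\chi(-s)$ and $U=\chi_+U_\mathrm{p}+w$, with $w\in H^2_{2\delta}$ even in $y$. The equation is equivalent to
\begin{equation}\label{e:pre}
w+\mathcal B_\mu^{-1}\Big(r_\mu-(1+\sign s)w+\tfrac43\big((\chi_+U_\mathrm{p}+w)^3-\chi_+^3U_\mathrm{p}^3\big)\Big)=0,
\end{equation}
where
\[
r_\mu=\chi_+''''U_\mathrm{p}+2\chi_+''\mu^{-1/2}TU_\mathrm{p}+\tfrac43(\chi_+^3-\chi_+)U_\mathrm{p}^3 .
\]
The function $r_\mu$ has fixed compact support, and it converges as $\mu\to0$ because $TU_\mathrm{p}=\rmO(\mu)$. Since $H^2\subset L^\infty$, \eqref{e:conv} shows that the left-hand side of \eqref{e:pre} and its derivative in $w$ extend continuously to $\mu=0$.

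At $\mu=0$, the function $w=(a-\chi_+)\cos y$ is a solution. The derivative there is block triangular, with diagonal blocks $\mathcal B_0^{-1}\Lr$ on the harmonic $\cos y$ and the identity on higher harmonics. It is invertible by Lemma \ref{l:fr}. The implicit function theorem gives a solution $U_*$ for small $\mu>0$, with $w\to(a-\chi_+)\cos y$ in $H^2_{2\delta}$. For $\mu>0$, the operator $\mathcal B_\mu^{-1}$ gains four derivatives, so $w\in H^4_{2\delta}$.

\emph{Invertibility.} Take $g_0=f_0(s)\sin y$. Then $\int\langle g_0\partial_yU_*\rangle\to-\frac12\int af_0\ne0$. After rescaling $w,\lambda_0,\lambda_1$ and applying $\mathcal B_\mu^{-1}$, the map in Proposition \ref{p:nd} reads
\[
(w,\lambda_0,\lambda_1)\mapsto w+\mathcal B_\mu^{-1}\Big((4U_*^2-1-\sign s)w+\lambda_0g_0-\lambda_1M_\mu\partial_s\partial_yU_*\Big).
\]
We have $\partial_s\partial_yU_*\to-a'\sin y$ in $L^2_\delta$ and $U_*\to a\cos y$ uniformly. By \eqref{e:conv}, the map therefore converges in norm as an operator from $H^2_\delta\times\R^2$ to $H^2_\delta$. The limit is again block triangular. Its diagonal blocks are the identity on higher harmonics, $\mathcal B_0^{-1}\Lr$ on $\cos y$, and
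\[
(B_0,\lambda_0,\lambda_1)\mapsto\mathcal B_0^{-1}(\Li B_0+\lambda_0f_0+\lambda_1a''')
\]
on $\sin y$. All three are invertible by Lemma \ref{l:fr}, so the map is invertible for small $\mu$. Solutions for data in $L^2_\delta$ lie in $H^4_\delta$, as before. Returning to the variable $x$ replaces $\delta$ by $\mu^{1/4}\delta$. This proves Proposition \ref{p:nd}, and with it Theorem \ref{t:sh}. \qed

\section{Discussion}\label{s:6}

We showed that oblique fronts near the zigzag boundary can be constructed from the Dirichlet problem proposed in \cite{source}, and that this problem reduces to a scalar equation at every positive speed. The primary branch and its turning are thus features of the Swift-Hohenberg equation itself. They are not the whole picture: for slow growth, many more angles are selected by fronts that drag several wrinkles.

Several questions remain open. We located the maximal speed only between $1/4$ and $1/2$, which is consistent with the numerical value $0.322$ in \cite{source}. We did not prove that the turning point is a single nondegenerate fold, or that the curve returns to $c=0$ with exactly one wrinkle. Nonexistence for $c\ge1/2$ holds for the half-line problem and for the family constructed in \S\ref{s:4}, but we do not exclude other fronts of \eqref{e:sh}. Indeed, oblique stripes are observed again at much larger speeds in \cite{source}. Our thresholds $\mu_0$ and $\eps_0$ are not explicit, and $\eps_0$ depends on $\mu$ and $c_0$.

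We also did not address stability, and the fronts with wrinkles may well be unstable. A natural next step is the periodic shedding of kinks beyond the turning point. Proposition \ref{p:nd} does not involve the dynamics in the wake, so it may also help to derive boundary conditions for time-periodic solutions.

\end{document}
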